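# A SHORT PROOF OF THE SCALING TRICHOTOMY FOR RANDOM GRAIN FIELDS

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem of Kaj, Leskelä, Norros and Schmidt that a Poisson field of grains with regularly varying volumes has a Gaussian, a Poisson-type or a stable scaling limit, according to the balance between grain density and grain size. A quantile substitution turns the volume distribution into an exact power law, and the mass carried by a grain is treated as an element of $L^2$. All three limits then follow from one dominated convergence lemma. The test measures and volume distributions are those of the original theorem, and its hypothesis on the boundary of the grain is not needed.

**1. Introduction.** A superposition of many heavy-tailed sources can have very different limits, depending on how fast the number of sources grows relative to the scale of observation. For network traffic, the Gaussian and stable regimes were delimited in [12], and a third regime between them was studied in [6, 8]. Kaj, Leskelä, Norros and Schmidt [7, Theorem 2] established this trichotomy for random grains in $\mathbb R^d$. Their proof treats the regimes separately and rests on seven lemmas, which draw on Karamata's theorem, Lebesgue's differentiation theorem and the Hardy–Littlewood maximal theorem. The method was adapted to balls, weighted balls and boxes with asymptotically power-law size densities in [3, 5, 1].

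The shortest earlier argument that we know is due to Surgailis [14, Theorem 1]. It covers the case where the volume has a density asymptotic to a power, $\lambda$ is a power of $1/\rho$, and the test measure has a density in $L^1\cap L^\infty$. Its Gaussian case uses variance asymptotics and a third-order Taylor estimate. Its stable case uses pointwise convergence at continuity points of the test function and Pratt's lemma.

This paper proves the full theorem by a single argument built on two ideas. First, we substitute the quantile function of the volume into the characteristic functional. Every integral is then taken against the fixed measure $v^{-\gamma-1}\,dv$, and there is no error term to estimate. Second, we never take a limit at a fixed point of space. The characteristic functional is continuous in the $L^2$ norm of the grain mass, so the continuity of translations and dilations in $L^2$ replaces differentiation theory and the analysis of the grain boundary. None of the three theorems named above is used.

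The ingredients have precedents. Quantile representations are a classical route to stable limits [11], and inequality (13) below is Potter's bound [4, Theorem 1.5.6], whose short proof we include. The overlap estimate in Lemma 3(ii) comes from [7, Lemma 7], and Lemma 2 takes over the role of [7, Lemmas 2 and 3]. Bounding the spatial integral first, which avoids maximal functions, is done in [14] and, with Minkowski's inequality, in [2].

Section 2 describes the model and Section 3 states the theorem. Section 4 computes the characteristic functionals of the limits, and Section 5 proves the convergence.

**2. Random grain model.** Fix a bounded Borel set $C\subset\mathbb R^d$ with Lebesgue measure $|C|=1$ and diameter $D$. Let $V>0$ be a random variable with $\mathrm EV=1$, distribution $F$ and tail $\bar F=1-F$. For $\rho>0$, write $F_\rho(v)=F(v/\rho)$ for the distribution of $\rho V$. The grains are the sets $x+v^{1/d}C$, where $(x,v)$ runs through the points of a Poisson random measure $N_{\lambda,\rho}$ on $\mathbb R^d\times(0,\infty)$ with intensity $\lambda\,dx\,F_\rho(dv)$.

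2.1. *The grain field as a linear functional.* Let $M^1$ be the space of finite signed Borel measures on $\mathbb R^d$, with total variation norm $\|\cdot\|_1$. A function in $L^1$ is identified with the measure having that density. For $\phi\in M^1$, put
$$T_v\phi(x)=\phi(x+v^{1/d}C),\qquad J_{\lambda,\rho}(\phi)=\iint T_v\phi(x)\,N_{\lambda,\rho}(dx,dv).$$
By Fubini's theorem,
$$\|T_v\phi\|_1\le v\|\phi\|_1. \tag{1}$$
Hence $J_{\lambda,\rho}(\phi)$ has a finite mean, and we write $J^\circ_{\lambda,\rho}(\phi)=J_{\lambda,\rho}(\phi)-\mathrm EJ_{\lambda,\rho}(\phi)$. The function $T_v\phi$ is bounded, so it also belongs to $L^2$.

2.2. *Riesz energy and overlaps.* For $0<\alpha<1$, let $M^\alpha$ consist of the measures $\phi\in M^1$ with
$$\iint |y-z|^{-(1-\alpha)d}\,|\phi|(dy)\,|\phi|(dz)<\infty .$$
This is a vector space [10, Chapter I]. It increases with $\alpha$, because $t^{-a}\le 1+t^{-a'}$ for $t>0$ and $0<a<a'$.

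Let $k_v(x)=|(x+v^{1/d}C)\cap v^{1/d}C|$ be the overlap of two grains of volume $v$. Fubini's theorem and the definition of $D$ give
$$\|T_v\phi\|_2^2=\iint k_v(y-z)\,\phi(dy)\,\phi(dz),\qquad 0\le k_v(x)\le v\,1\{|x|^d\le D^dv\}. \tag{2}$$

2.3. *Centered Poisson integrals.* Let $N$ be a Poisson random measure with intensity $\eta$, and let $\Psi(z)=e^{iz}-1-iz$. If $\int(|f|\wedge f^2)\,d\eta<\infty$, then the centered integral of $f$ exists and
$$\mathrm E\exp\Big(i\int f\,(dN-d\eta)\Big)=\exp\int\Psi(f)\,d\eta; \tag{3}$$
see [9, Chapter 12]. For real $f\in L^2(\mathbb R^d)$, define
$$\Phi_\varepsilon(f)=\int\Psi_\varepsilon(f(x))\,dx,\qquad 
\Psi_\varepsilon(z)=\begin{cases}\varepsilon^{-2}\Psi(\varepsilon z),&\varepsilon>0,\\ -z^2/2,&\varepsilon=0.\end{cases}$$
In this notation, (3) shows that for every $b>0$,
$$\mathrm E\exp\big(iJ^\circ_{\lambda,\rho}(\phi)/b\big)=\exp\big(\lambda\,\mathrm E\,\Phi_1(T_{\rho V}\phi/b)\big). \tag{4}$$

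**3. Scaling behavior and main result.**

3.1. *Scaling regimes.* We assume that for some $\gamma\in(1,2)$,
$$\lim_{v\to\infty}\bar F(av)/\bar F(v)=a^{-\gamma}\qquad\text{for every }a>0, \tag{5}$$
and we write $\nu(dv)=v^{-\gamma-1}\,dv$ on $(0,\infty)$. The quantity $\lambda\bar F_\rho(1)$ is the spatial density of grains of volume greater than one. Its limit determines the regime.

3.2. *Main result.* The three limit fields are the following linear random functionals.

The field $W_{\gamma,C}$ on $M^{2-\gamma}$ is centered Gaussian, with covariance $\iint K_{\gamma,C}(y-z)\,\phi(dy)\,\psi(dz)$, where
$$K_{\gamma,C}(x)=\int_0^\infty|(v^{-1/d}x+C)\cap C|\,v^{-\gamma}\,dv .$$
The field $J^*_{\gamma,C}$ on $M^{2-\gamma}$ is given by
$$J^*_{\gamma,C}(\phi)=\iint T_v\phi(x)\,\big(N_\gamma(dx,dv)-dx\,\nu(dv)\big),$$
where $N_\gamma$ is a Poisson random measure with intensity $dx\,\nu(dv)$. The field $\Lambda_\gamma$ on $L^\gamma$ is the independently scattered $\gamma$-stable random measure with unit skewness and Lebesgue control measure, so that
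$$\mathrm Ee^{i\Lambda_\gamma(\phi)}=\exp\Big(-\int|\phi(x)|^\gamma\Big(1-i\operatorname{sgn}\phi(x)\,\tan\frac{\pi\gamma}2\Big)dx\Big). \tag{6}$$

THEOREM 1. *Assume (5) and fix $\alpha\in(0,2-\gamma)$. As $\lambda\to\infty$ and $\rho\to0$, the finite-dimensional distributions converge as follows.*

(i) *(Large-grain scaling) When $\lambda\bar F_\rho(1)\to\infty$,*
$$\frac{J^\circ_{\lambda,\rho}(\phi)}{(\gamma\lambda\bar F_\rho(1))^{1/2}}\longrightarrow W_{\gamma,C}(\phi),\qquad\phi\in M^\alpha.$$

(ii) *(Intermediate scaling) When $\lambda\bar F_\rho(1)\to\sigma_0\in(0,\infty)$,*
$$J^\circ_{\lambda,\rho}(\phi)\longrightarrow J^*_{\gamma,C}(\phi_\sigma),\qquad\phi\in M^\alpha,$$
*where $\phi_\sigma(A)=\phi(\sigma A)$ and $\sigma^{(\gamma-1)d}=\gamma\sigma_0$.*

(iii) *(Small-grain scaling) When $\lambda\bar F_\rho(1)\to0$,*
$$\frac{J^\circ_{\lambda,\rho}(\phi)}{c_\gamma\,(1/\bar F_\rho)^{\leftarrow}(\gamma\lambda)}\longrightarrow\Lambda_\gamma(\phi),\qquad\phi\in L^1\cap L^2,$$
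*where $(1/\bar F_\rho)^{\leftarrow}(u)=\inf\{v\ge0:1/\bar F_\rho(v)\ge u\}$ and*
$$c_\gamma=\Big(-\frac{\Gamma(2-\gamma)}{\gamma(\gamma-1)}\cos\frac{\pi\gamma}2\Big)^{1/\gamma}. \tag{7}$$

REMARK. This is Theorem 2 of [7] without the hypothesis $|\partial C|=0$, and with one misprint corrected. Formula (16) in the arXiv version of [7] has the exponent $-1/\gamma$ where (7) has $1/\gamma$. Both Section 4.3 below and the calculation that ends Section 5.8 of [7] give $1/\gamma$. With the printed constant, the limit in (iii) would be $c_\gamma^2\Lambda_\gamma$.

**4. Characteristic functionals of the limits.** We check that the limits exist and express each of them through an integral against $\nu$.

4.1. *The large-grain limit.* Since $K_{\gamma,C}(x)=\int k_v(x)\,\nu(dv)$, the bound in (2) gives
$$0\le K_{\gamma,C}(x)\le\int_{(|x|/D)^d}^\infty v^{-\gamma}\,dv=\frac{(D/|x|)^{(\gamma-1)d}}{\gamma-1}.$$
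For $\phi\in M^{2-\gamma}$, Fubini's theorem therefore allows us to integrate the identity in (2):
$$\iint K_{\gamma,C}(y-z)\,\phi(dy)\,\phi(dz)=\int\|T_v\phi\|_2^2\,\nu(dv)<\infty. \tag{8}$$
The covariance form is thus positive semidefinite, $W_{\gamma,C}$ exists, and
$$\mathrm Ee^{iW_{\gamma,C}(\phi)}=\exp\int\Phi_0(T_v\phi)\,\nu(dv). \tag{9}$$

4.2. *The intermediate limit.* By (8), the integral defining $J^*_{\gamma,C}$ exists on $M^{2-\gamma}$. We have $T_v\phi_\sigma(x)=T_{\sigma^dv}\phi(\sigma x)$, and the substitution $(x,v)\mapsto(\sigma x,\sigma^dv)$ in (3) produces the factor $\sigma^{(\gamma-1)d}=\gamma\sigma_0$. Hence
$$\mathrm Ee^{iJ^*_{\gamma,C}(\phi_\sigma)}=\exp\int\gamma\sigma_0\,\Phi_1(T_v\phi)\,\nu(dv). \tag{10}$$

4.3. *The small-grain limit.* We use the classical absolutely convergent integral [13, Lemma 14.11]
$$\int\Psi(v)\,\nu(dv)=\frac{\Gamma(2-\gamma)}{\gamma(\gamma-1)}\,e^{-i\pi\gamma/2}=-c_\gamma^\gamma\Big(1-i\tan\frac{\pi\gamma}2\Big).$$
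Replacing $\Psi(v)$ by $\Psi(vz)$ multiplies this value by $|z|^\gamma$, and also conjugates it if $z<0$. Take $z=\phi(x)$ with $\phi\in L^1\cap L^2\subset L^\gamma$, integrate over $x$, and compare with (6). This gives
$$\mathrm Ee^{ic_\gamma\Lambda_\gamma(\phi)}=\exp\int\Phi_1(v\phi)\,\nu(dv). \tag{11}$$

**5. Proofs.** All the fields are linear and are indexed by vector spaces. By Lévy's continuity theorem in several variables, it suffices to show, for each fixed $\phi$, that (4) converges to (9), (10) or (11). The letter $c$ denotes a finite constant that does not depend on $v$, $\lambda$ or $\rho$.

LEMMA 1. *The map $(\varepsilon,f)\mapsto\Phi_\varepsilon(f)$ is continuous on $[0,\infty)\times L^2$. It satisfies $|\Phi_\varepsilon(f)|\le\|f\|_2^2$ and $|\Phi_1(f)|\le2\|f\|_1$.*

PROOF. The bounds follow from $\Psi_\varepsilon(0)=0$, $|\Psi_\varepsilon'(z)|\le|z|$ and $|\Psi_1'(z)|\le2$. The bound on $\Psi_\varepsilon'$ and the Cauchy–Schwarz inequality also give
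$$|\Phi_\varepsilon(f)-\Phi_\varepsilon(h)|\le\|f-h\|_2\,(\|f\|_2+\|h\|_2)$$
for all $\varepsilon\ge0$. For fixed $f$, continuity in $\varepsilon$ holds by dominated convergence. □

5.1. *Regular variation.* The following lemma is the limit theorem behind all three regimes.

LEMMA 2. *Let $r_n\to\infty$, and let $g_n,g$ be measurable complex functions on $(0,\infty)$ such that:*

(a) *$g_n(v_n)\to g(v)$ whenever $v_n\to v>0$;*

(b) *$|g_n(v)|\le c\,(v\wedge v^\beta)$ for all $n$ and $v$, where $\beta>\gamma$ is fixed.*

*Then*
$$\frac{\mathrm Eg_n(V/r_n)}{\gamma\bar F(r_n)}\longrightarrow\int g\,d\nu .$$

PROOF. Put $G_n(w)=\bar F(r_nw)/\bar F(r_n)$ and $\tau_n(v)=\inf\{w\ge0:G_n(w)\le v^{-\gamma}\}$. Since $G_n$ is nonincreasing and right-continuous,
$$\tau_n(v)\le w\iff G_n(w)\le v^{-\gamma}. \tag{12}$$
It follows that for $w>0$,
$$\nu\{\tau_n>w\}=\frac{G_n(w)}{\gamma}=\frac{\mathrm P(V/r_n>w)}{\gamma\bar F(r_n)}.$$
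A measure on $(0,\infty)$ with finite tails is determined by them. With the convention $g_n(0)=0$, we obtain the exact identity
$$\frac{\mathrm Eg_n(V/r_n)}{\gamma\bar F(r_n)}=\int g_n(\tau_n(v))\,\nu(dv).$$
By (5), $G_n(w)\to w^{-\gamma}$. So (12) holds for all large $n$ if $w>v$, and fails for all large $n$ if $w<v$. Thus $\tau_n(v)\to v$, and by (a) the integrand tends to $g(v)$.

It remains to dominate the integrand. Fix $1<p<\gamma<q<\beta$, and choose $v_0>0$ such that $2^{-q}\le\bar F(2v)/\bar F(v)\le2^{-p}$ for $v\ge v_0$. Iteration and monotonicity give
$$(2y/x)^{-q}\le\bar F(y)/\bar F(x)\le 2^p(y/x)^{-p},\qquad v_0\le x\le y.$$
With $A=2^q/\bar F(v_0)$, we deduce that as soon as $r_n\ge v_0$,
$$G_n(w)\le A\max(w^{-p},w^{-q}),\qquad w>0. \tag{13}$$
Indeed, this is immediate if $r_nw\ge v_0$. Otherwise, use $\bar F(r_nw)\le1$ and $\bar F(r_n)\ge\bar F(v_0)(2r_n/v_0)^{-q}\ge\bar F(v_0)(w/2)^q$.

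By (12) and (13),
$$\tau_n(v)\le\tau(v):=\max\big((Av^\gamma)^{1/p},(Av^\gamma)^{1/q}\big).$$
So (b) bounds the integrand by $c\,(\tau\wedge\tau^\beta)$. This function is $O(v^{\gamma/p})$ at infinity and $O(v^{\gamma\beta/q})$ at zero. It is $\nu$-integrable because $\gamma/p<\gamma<\gamma\beta/q$, and dominated convergence finishes the proof. □

5.2. *Grain masses in $L^2$.* We use that translations and dilations of a fixed $L^2$ function depend continuously, in norm, on their parameter. This is clear for continuous functions of compact support and extends by density.

LEMMA 3. (i) *If $\phi\in M^1$, then $v\mapsto T_v\phi$ is continuous from $(0,\infty)$ to $L^2$.*

(ii) *If $\phi\in M^\alpha$, then $\|T_v\phi\|_2^2\le c\,(v\wedge v^{2-\alpha})$.*

(iii) *If $\phi\in L^1\cap L^2$, then $\|T_v\phi\|_2\le v\|\phi\|_2$, and $v^{-1}T_v\phi\to\phi$ in $L^2$ as $v\to0$.*

PROOF. (i) Write $T_v\phi(x)=\int1_{v^{1/d}C}(y-x)\,\phi(dy)$. By Minkowski's integral inequality,
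$$\|T_w\phi-T_v\phi\|_2\le\|\phi\|_1\,\|1_{w^{1/d}C}-1_{v^{1/d}C}\|_2,$$
which tends to zero as $w\to v$.

(ii) The bound in (2) implies both $k_v(x)\le v$ and $k_v(x)\le v\,(D^dv/|x|^d)^{1-\alpha}$. Insert each of them in the identity in (2), with $|\phi|$ in place of $\phi$ on the right-hand side.

(iii) Write $v^{-1}T_v\phi(x)=\int_C\phi(x+v^{1/d}z)\,dz$. Since $|C|=1$, Minkowski's inequality gives the norm bound, and also
$$\|v^{-1}T_v\phi-\phi\|_2\le\sup_{z\in C}\|\phi(\cdot+v^{1/d}z)-\phi\|_2 .$$
The right-hand side tends to zero because $C$ is bounded. □

5.3. *Proof of Theorem* 1. Let $(\lambda,\rho)$ run through a sequence, whose index $n$ we suppress. Given a normalization $b>0$ and a volume scale $s>0$, set $r=s/\rho$ and $\kappa=\gamma\lambda\bar F(r)$. The exponent in (4) is then
$$\frac{\mathrm Eg_n(V/r)}{\gamma\bar F(r)},\qquad\text{where } g_n(v)=\kappa\,\Phi_1(T_{sv}\phi/b).$$
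In each regime we choose $s$ and check the hypotheses of Lemma 2.

*Large-grain scaling.* Take $s=1$ and $b=\kappa^{1/2}$. Then $r\to\infty$, $b\to\infty$ and $g_n(v)=\Phi_{1/b}(T_v\phi)$. Lemmas 1 and 3(i) give (a) with $g(v)=\Phi_0(T_v\phi)$. Lemmas 1 and 3(ii) give (b) with $\beta=2-\alpha>\gamma$. Hence (4) converges to (9).

*Intermediate scaling.* Take $s=b=1$. Then $r\to\infty$, $\kappa\to\gamma\sigma_0$ and $g_n(v)=\kappa\,\Phi_1(T_v\phi)$. The same lemmas give (a) and (b) with $g(v)=\gamma\sigma_0\,\Phi_1(T_v\phi)$ and $\beta=2-\alpha$. Hence (4) converges to (10).

*Small-grain scaling.* Take $s=b=(1/\bar F_\rho)^{\leftarrow}(\gamma\lambda)$. Then $r=\inf\{v\ge0:\gamma\lambda\bar F(v)\le1\}$, which tends to infinity with $\lambda$. For $0<a<1$ we have $\gamma\lambda\bar F(r)\le1<\gamma\lambda\bar F(ar)$, that is,
$$\bar F(r)/\bar F(ar)<\kappa\le1.$$
The left-hand side tends to $a^\gamma$ and $a$ is arbitrary, so $\kappa\to1$. For each $\delta>0$, (5) gives $\lambda\bar F_\rho(\delta)\sim\delta^{-\gamma}\lambda\bar F_\rho(1)\to0$, so that eventually $b\le\delta$. Thus $b\to0$.

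Now $g_n(v)=\kappa\,\Phi_1(T_{bv}\phi/b)$. If $v_n\to v>0$, then $T_{bv_n}\phi/b\to v\phi$ in $L^2$ by Lemma 3(iii), so Lemma 1 gives (a) with $g(v)=\Phi_1(v\phi)$. By Lemma 1, (1) and Lemma 3(iii),
$$|g_n(v)|\le 2v\|\phi\|_1\wedge v^2\|\phi\|_2^2,$$
which is (b) with $\beta=2$. Hence (4) converges to (11), and dividing by $c_\gamma$ gives (iii). □

5.4. *The finite variance case.* The same lemmas also yield the white noise limit [7, Theorem 1]. Replace (5) by $\mathrm EV^2<\infty$, and let $\phi\in L^1\cap L^2$, $b=\rho(\lambda\mathrm EV^2)^{1/2}$ and $\varepsilon=\rho/b\to0$. The exponent in (4) equals $\mathrm E\Phi_\varepsilon(T_{\rho V}\phi/\rho)/\mathrm EV^2$. By Lemmas 1 and 3(iii), the variable under the expectation tends to $-V^2\|\phi\|_2^2/2$ and is bounded in modulus by $V^2\|\phi\|_2^2$. The exponent therefore converges to $-\|\phi\|_2^2/2$.
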